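\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\nc}{\newcommand}
\nc{\slt}{\mathfrak{sl}_2}
\nc{\slth}{\widehat{\slt}}
\nc{\h}{\mathfrak{h}}
\nc{\n}{\mathfrak{n}}
\nc{\bo}{\mathfrak{b}}
\nc{\un}{\mathfrak{u}}
\nc{\la}{\lambda}
\nc{\ka}{\kappa}
\nc{\ve}{\varepsilon}
\nc{\C}{\mathbb C}
\nc{\Z}{\mathbb Z}
\nc{\T}{\otimes}
\nc{\bin}[2]{{\genfrac{[}{]}{0pt}{}{#1}{#2}}_q}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Fusion products and admissible $\slth$ cosets]
{Fusion products and $\slth$ cosets at admissible levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

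\begin{abstract}
We consider the tensor product of an integrable and an admissible
$\widehat{\mathfrak{sl}_2}$-module. It is exhausted by submodules generated by
fusion products, and we prove that the graded multiplicities in these
submodules are fractional level analogues of restricted Kostka polynomials.
We then give an explicit fermionic formula without signs for the branching
functions, valid at every admissible level and for all highest weights. At
integer level it becomes the formula of E.~Feigin.
\end{abstract}
\maketitle

\section*{Introduction}
Let $L_{i,k}$, $0\le i\le k$, be the irreducible integrable modules of level
$k\ge 1$ over the affine algebra
$\slth=\slt\T\C[t,t^{-1}]\oplus\C K\oplus\C d$. Fix coprime integers $p\ge 2$
and $u\ge 1$. At the level $p/u-2$ one has the admissible modules
$L^{p/u}_{r,b}$, $0\le r\le p-2$, $0\le b\le u-1$, of Kac and Wakimoto. For
$u=1$ they are the integrable modules $L_{r,p-2}$. By \cite{KW1,KW2},
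\begin{equation}
\label{dec}
L_{i,k}\T L^{p/u}_{r,b}=\bigoplus_{j=0}^{p'-2} C^j_{i,r,b}\T L^{p'/u}_{j,b},
\qquad p'=p+ku.
\end{equation}
The multiplicity spaces are graded by $d$, and their characters
$c^j_{i,r,b}(q)$ are the branching functions of the diagonal coset. The label
$b$ can be removed by a simple symmetry (Lemma \ref{bzero}), so we mostly deal
with $c^j_{i,r}=c^j_{i,r,0}$. The coset is unitary for $u=1$. For $k=1$ one
gets all Virasoro minimal models, and $k=2$ gives the superconformal ones.

A bosonic formula for $c^j_{i,r}$ is known in all cases \cite{KW2}. Fermionic
formulas, that is, sums of products of $q$-binomial coefficients and inverse
$q$-factorials weighted by a quadratic power of $q$, are harder to get. For
$u=1$ they were found by Schilling \cite{S}; see \cite{SS} for type $A$.
E.~Feigin \cite{F} gave a representation theoretic treatment of the case $u=1$.
He filtered \eqref{dec} by infinite fusion products, wrote $c^j_{i,r}$ as a
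limit of restricted Kostka polynomials, and computed the limit as a fermionic
sum \cite[Theorem 4.1]{F}. For $u>1$, fermionic formulas were obtained by
Berkovich, McCoy, Schilling and Warnaar \cite{BMSW} from the higher level
Bailey lemma; see also \cite{SW1,SW2}. They cover only special highest weights,
singled out by a continued fraction expansion. Welsh \cite{W} treated all
weights for $k=1$. We know of no published formula that covers all weights for
general $k$ and $u$.

We extend both results of \cite{F} to all $k,p,u$ and all highest weights.
First, let $T_N$ be the submodule of \eqref{dec} generated by the product of
the extremal vector of weight $-i-2kN$ in the first factor and the highest
weight vector of the second. Then
$$T_0\subset T_1\subset T_2\subset\ldots,\qquad
\bigcup_N T_N=L_{i,k}\T L^{p/u}_{r,b}.$$
Theorem \ref{approx} identifies the graded multiplicities in $T_N$ with
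explicit alternating sums of weight multiplicities of a fusion product. These
are the restricted Kostka polynomials of fractional level. For $k=1$ they are
the polynomials of \cite{FB,ABBBFV}, and for general $k$ finitizations of this
kind were proposed in \cite{TP}. The proof rests on a cohomology vanishing
theorem. For integrable modules, results of this type go back to \cite{Ku} and
\cite{FF3}.

Second, Theorem \ref{main} gives a formula of the following shape:
\begin{equation}
\label{shape}
c^j_{i,r}(q)=\sum_{l=0}^{ku}\sum_{c=0}^{u}\sum_{M,N\ge 0}
q^{\gamma}\,K^{(k)}(q)\,Z^{u,c}_M(q)\,
\frac{K^{(ku)}(q^u)\,K^{(p-2)}(q^u)}{(q^u;q^u)_N}.
\end{equation}
Here $\gamma$ is linear in $M$ and $N$, each $K$ is a sum \eqref{kferm} of
products of $q$-binomial coefficients with explicit parameters, and $Z^{u,c}_M$
is the Andrews--Gordon type sum \eqref{zferm}. No signs occur. For $u=1$
formula \eqref{shape} collapses to that of \cite{F}. The key step is
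Proposition \ref{string}, a version of the spinon formula for string functions
which is centered at an arbitrary weight. This is what makes all highest
weights accessible. We also obtain a fermionic formula for the restriction of
$L_{i,k}$ to any winding subalgebra of $\slth$ in the sense of \cite{KW2}.

Two limitations should be mentioned. Formula \eqref{shape} uses the two bases
$q$ and $q^u$, and in general it has more summation variables than the formulas
of \cite{BMSW,W} in the cases where those apply. Also, we do not obtain an
analogue for affine algebras of higher rank.

Section 1 collects the known facts that we use. Section 2 contains the
vanishing theorem and the multiplicities in $T_N$. In Section 3 we factorize
the bosonic formula, and in Section 4 we prove the fermionic formula.

\section{Preliminaries}
We write $(q)_n=(q;q)_n=\prod_{a=1}^n(1-q^a)$ and put $1/(q)_n=0$ for $n<0$.
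The binomial $\bin{n+m}{n}$ equals $(q)_{n+m}/((q)_n(q)_m)$ if $n,m\ge 0$ and
is zero otherwise. The coefficient of $z^y$ in $G$ is denoted by $[z^y]G$, and
$x_+=\max(x,0)$.

\subsection{Fusion products}
Let $e,h,f$ be the usual basis of $\slt$, let $x_n=x\T t^n$, and let $\pi_a$ be
the irreducible $\slt$-module of dimension $a+1$. For a partition
$\xi=(\xi_1\ge\xi_2\ge\ldots)$ let $V_\xi=\pi_{\xi_1}*\pi_{\xi_2}*\cdots$ be the
fusion product \cite{FL}. It is a graded $\slt\T\C[t]$-module of dimension
$\prod_a(\xi_a+1)$. Its degree zero part is $\pi_{|\xi|}$, with highest and
lowest weight vectors $v^+_\xi$ and $v^-_\xi$. The vector $v^-_\xi$ is killed
by $f_n$ and $h_n$ for $n>0$. By \cite{FF1} (see also \cite{CV}),
\begin{equation}
\label{pres}
V_\xi=\C[e_0,e_1,\ldots]\,v^-_\xi\simeq\C[e_0,e_1,\ldots]/I_\xi,
\end{equation}
where the ideal $I_\xi$ is generated by the elements
$$\sum_{n_1+\cdots+n_a=n}e_{n_1}\cdots e_{n_a},\qquad a\ge 1,\quad
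n+a>\sum_c\min(a,\xi_c).$$
Let $F_\xi(z)$ be the character of $V_\xi$, where $z$ records the $h$-weight
and $q$ the degree. We have $F_\xi(z)=F_\xi(z^{-1})$.

\subsection{Integrable and admissible modules}
We use the convention $[d,x_n]=-nx_n$ and set
$$\h=\langle h_0,K,d\rangle,\quad \un=\slt\T t\C[t],\quad
\n=\C e_0\oplus\un,\quad \bo=\h\oplus\n.$$
The diagram involution $\sigma$ of $\slth$ preserves $\h$ and $\n$. It fixes
$K$ and acts by
$$e_n\leftrightarrow f_{n+1},\qquad h_n\mapsto\delta_{n,0}K-h_n,\qquad
d\mapsto d-h_0/2+K/4.$$
The twist of a module $E$ by $\sigma$ is denoted by $E^\sigma$. Characters are
traces of $z^{h_0}q^d$, and $e^\mu=z^{\mu(h_0)}q^{\mu(d)}$ for $\mu\in\h^*$.
The weight $\rho$ has values $1,2,0$ on $h_0,K,d$. Put
\begin{gather*}
\Theta_{r,p}(z,q)=\sum_{n\in\Z}q^{pn^2+(r+1)n}
\bigl(z^{r+1+2pn}-z^{-r-1-2pn}\bigr),\\
\Delta(z,q)=\Theta_{0,2}(z,q)=\sum_{n\in\Z}(-1)^nq^{n(n+1)/2}z^{2n+1}.
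\end{gather*}
These series change sign under $z\mapsto z^{-1}$, and $\Delta$ is the
Weyl--Kac denominator
$(z-z^{-1})\prod_{n>0}(1-q^n)(1-q^nz^2)(1-q^nz^{-2})$.

The admissible module $L^{p/u}_{r,b}$ is the irreducible module $L(\la)$ whose
highest weight is given by $\la(h_0)=r-bp/u$, $\la(K)=p/u-2$, $\la(d)=0$. Let
$W_b$ be the group generated by the reflections in the roots of $e_b$ and
$f_{u-b}$, and let $\ve$ be its sign character. The character formula of
\cite{KW1} reads
\begin{equation}
\label{KW}
\Delta\ch L^{p/u}_{r,b}=\sum_{w\in W_b}\ve(w)e^{w(\la+\rho)}
=z^{-bp/u}q^{b(r+1)/2}\,\Theta_{r,p}(q^{-b/2}z,q^u).
\end{equation}
In particular, $L_{i,k}$ has the character
$\chi_{i,k}=\Theta_{i,k+2}/\Delta$.

For $n\equiv\pm i\pmod{2k}$ let $v(n)\in L_{i,k}$ be the extremal vector of
$h_0$-weight $n$. Its degree is $(n^2-i^2)/4k$, and it spans its $\h$-weight
space. We need two isomorphisms of $\slt\T\C[t]$-modules from \cite{FF2}; see
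also \cite[Sections 1, 2]{F}. First,
\begin{equation}
\label{dem}
D_N:=U(\n)\,v(-i-2kN)\simeq V_{(k^{2N},i)},
\end{equation}
and the $D_N$ form an increasing chain with union $L_{i,k}$. Second, if $\xi$
has columns of lengths $n_1,\ldots,n_m\ge 0$, then inside
$(L_{0,1}\oplus L_{1,1})^{\T m}$
\begin{equation}
\label{col}
U(\n)\bigl(v(-n_1)\T\cdots\T v(-n_m)\bigr)\simeq V_\xi,
\end{equation}
and $v^\pm_\xi$ corresponds to $v(\pm n_1)\T\cdots\T v(\pm n_m)$.

\subsection{Kostka polynomials}
For an admissible module $L$ and a real number $y$ define
\begin{equation}
\label{kostka}
K_\xi(L,y;q)=[z^y]\,F_\xi\,\Delta\ch L.
\end{equation}
If $L=L^{p'/u}_{j,b}$ and $y=m-bp'/u$, then by \eqref{KW} this polynomial is
$$\sum_{n\in\Z}q^{u(p'n^2+(j+1)n)}\Bigl(q^{-bp'n}[z^{m-j-1-2p'n}]F_\xi
-q^{b(p'n+j+1)}[z^{m+j+1+2p'n}]F_\xi\Bigr).$$
For integrable $L$ and $y=1$ it is the alternating sum expression of the usual
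restricted Kostka polynomial. For any level $k\ge 0$, for $0\le i,s\le k$ and
$N\ge 0$, put
$$K^{(k)}_i(s,N)=K^{(k)}_i(s,N;q)=[z]\,F_{(s,1^N)}\,\Theta_{i,k+2},$$
where $(0,1^N)$ means $(1^N)$. The fermionic formula for restricted Kostka
polynomials \cite{SS,FJKLM} gives
\begin{equation}
\label{kferm}
K^{(k)}_i(s,N)=\sum_{\substack{n_1,\ldots,n_k\ge 0\\ 2\sum_a an_a=N+s-i}}
q^{\sum_{a,c}\min(a,c)n_an_c+\sum_a(a-k+i)_+n_a}
\prod_{a=1}^k\bin{n_a+m_a}{n_a},
\end{equation}
where $m_a=N+\min(a,s)-(a-k+i)_+-2\sum_c\min(a,c)n_c$. For $k=0$ both sides
equal $\delta_{N,0}$; see \eqref{orth} below. We also set
$K^{(k)}_i(k+1,N)=0$.

\section{Approximation by Kostka polynomials}
Put $\ka=p'/u$. In this section an admissible module means one of the modules
$L^{p'/u}_{j,b}$ of level $\ka-2$, with $d$ shifted by any real constant. For
real $y$ let $E(\xi,y)$ be the $\bo$-module which is $V_\xi$ as an
$\n$-module, and on which $h_0$ acts as $h+y-1$, $K$ as $\ka-2$, and $d$ as
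minus the degree.

\begin{lem}
\label{exact}
Let $m=\xi_1>0$ and $\xi'=(\xi_2,\xi_3,\ldots)$, and let $\xi''$ be the
partition with parts $m-1,\xi_2,\xi_3,\ldots$. Up to a shift of $d$ in the
first term, there is an exact sequence of $\bo$-modules
\begin{equation}
\label{ses}
0\to E(\xi',\ka-m-y)^\sigma\to E(\xi,y)\to E(\xi'',y-1)\to 0,
\end{equation}
in which $v^-_{\xi'}\mapsto v^+_\xi$. Moreover,
\begin{equation}
\label{rec}
F_\xi(z)=z^mq^{|\xi'|/2}F_{\xi'}(q^{-1/2}z)+z^{-1}F_{\xi''}(z).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{pres} and the PBW theorem, $V_\xi$ is the quotient of $U(\n)$ by the
left ideal generated by $I_\xi$ and by $f_n,h_n$ with $n>0$. Since
$I_\xi\subset I_{\xi''}$, the assignment $v^-_\xi\mapsto v^-_{\xi''}$ defines
the surjection in \eqref{ses}. It kills $v^+_\xi$, because the target has no
vector of that $h_0$-weight.

Let $n_1,\ldots,n_m$ be the column lengths of $\xi$. Those of $\xi'$ are
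$n_a-1$. The twist by $\sigma$ interchanges $L_{0,1}$ and $L_{1,1}$ and takes
$v(n)$ to $v(1-n)$. So \eqref{col} gives $(U(\n)v^+_\xi)^\sigma\simeq V_{\xi'}$
as $\n$-modules, with $v^+_\xi$ corresponding to $v^-_{\xi'}$. The element
$\sigma(h_0)=K-h_0$ acts on $v^+_\xi\in E(\xi,y)$ by $-|\xi'|+(\ka-m-y)-1$.
This gives the injection. The sequence is exact in the middle since
$\dim V_\xi=\dim V_{\xi'}+\dim V_{\xi''}$. Finally, the injection sends
$e_{a_1}\cdots e_{a_c}v^-_{\xi'}$ to $f_{a_1+1}\cdots f_{a_c+1}v^+_\xi$, which
yields \eqref{rec}.
\end{proof}

Let $E$ be a finite-dimensional weight $\bo$-module and $L$ a module in the
category $\mathcal O$, both of level $\ka-2$. Let $H^n(E,L)$ be the cohomology
of the complex $(\Lambda^\bullet\n^*\T E^*\T L)^{\h}$ of $\h$-invariant
cochains of $\n$. Here and below duals are graded duals. This complex is
finite-dimensional, and $H^0(E,L)=\Hom_\bo(E,L)$. Its Euler characteristic is
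the constant term of $z^{-1}\Delta\ch L\ch E^*$. For an admissible module
$L(\nu)$ with labels $(j,b)$, formula \eqref{KW} gives
\begin{equation}
\label{euler}
\sum_n(-1)^n\dim H^n(E,L(\nu))=\sum_{w\in W_b}\ve(w)\dim E_{w(\nu+\rho)-\rho}.
\end{equation}

We call $E$ \emph{acyclic} if $H^n(E,L)=0$ for all $n>0$ and all admissible
$L$. Acyclicity is preserved by extensions and by shifts of $d$. It is also
preserved by $\sigma$, because $\sigma$ permutes the admissible modules: it
replaces the labels $(j,b)$ by $(p'-2-j,u-1-b)$.

For an integer $m$ with $0\le m<\ka$ put
$$Y_m=\{\,n-b(\ka-m):\ n,b\in\Z,\ 0\le n\le p'-um,\ 0\le b<u\,\}.$$
Replacing $n$ by $n+b$ shows that $Y_m\subset Y_{m-1}$ for $m>0$. Replacing
$(n,b)$ by $(p'-um-n,u-1-b)$ shows that $Y_m$ is stable under
$y\mapsto\ka-m-y$.

\begin{lem}
\label{base}
If $y\in Y_0$, then the one-dimensional module $E(\emptyset,y)$ is acyclic.
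\end{lem}
\begin{proof}
Let $\eta$ be the weight of $E=E(\emptyset,y)$, and write $y=n-b\ka$. The
values of $\eta+\rho$ on the positive real coroots are $y+a\ka$ and
$(\ka-y)+a\ka$ with $a\ge 0$. If $y+a\ka$ is an integer, then
$a\equiv b\pmod u$. Hence $a\ge b$ and $y+a\ka\ge 0$. The same applies to
$\ka-y\in Y_0$, so none of these values is a negative integer. By the
Kac--Kazhdan theorem \cite{KK}, $L(\eta)$ is not a subquotient of any Verma
module with highest weight $\nu\ne\eta$.

Take any $\nu$ of level $\ka-2$, and embed $L(\nu)$ in the dual Verma module
with quotient $Q$. Then $L(\eta)$ is not a subquotient of $Q$, so $H^0(E,Q)=0$.
The dual Verma module has no higher $\n$-cohomology. Therefore
$H^1(E,L(\nu))=0$ and $H^{a+1}(E,L(\nu))\simeq H^a(E,Q)$ for $a\ge 1$. The
module $Q$ has a finite filtration in which each quotient is irreducible or has
no weights $\ge\eta$ \cite[Lemma 9.6]{Kac}. For quotients of the second kind
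the complex is zero. By induction on $a$ we get $H^a(E,L(\nu))=0$ for all
$a\ge 1$ and all $\nu$.
\end{proof}

The next lemma replaces the Weyl group symmetry, which an admissible module
need not have. Its proof uses the localization underlying twisting functors;
compare \cite{AS,Ar}.

\begin{lem}
\label{refl}
$a)$ The module $E(\xi,0)$ is acyclic.\\
$b)$ If $y\notin\Z$ and $E(\xi,-y)$ is acyclic, then $E(\xi,y)$ is acyclic.
\end{lem}
\begin{proof}
Let $L=L(\nu)$ be admissible with labels $(j,b)$. Let $C(L)$ be the part of the
cochain complex $\Lambda^\bullet\un^*\T V_\xi^*\T L$ of $\un$ on which the
element $d\in\h$ acts by zero. It is a complex of $\slt$-modules. Each term is
a finite sum of tensor products of a finite-dimensional module and an
eigenspace of $d$ in $L$. Let $X^n=X^n(L)$ be its cohomology. Since
$\n=\C e_0\ltimes\un$, we have exact sequences
\begin{equation}
\label{HS}
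0\to(X^{n-1}/eX^{n-1})_{y+1}\to H^n(E(\xi,y),L)\to(\ker e|_{X^n})_{y-1}\to 0,
\end{equation}
where subscripts denote $h$-weights. The $h$-weights of $L$ are integers if
$b=0$ and are not integers otherwise.

In $a)$ we may therefore assume that $b=0$. Then the $X^n$ are
finite-dimensional, so $e$ maps $X^n_{-1}$ bijectively onto $X^n_1$. Both outer
terms of \eqref{HS} vanish.

In $b)$ we may assume that $b\ne 0$. Then the eigenspaces of $d$ in $L$ and the
$X^n$ lie in the category $\mathcal O$ for $\slt$ and have nonintegral weights.
So they are finite direct sums of irreducible Verma modules $M(x)$, on which
$e$ is surjective and $f$ is injective. By \eqref{HS}, $\dim H^n(E(\xi,y),L)$
is the multiplicity of $M(y-1)$ in $X^n(L)$.

For a module $X$ over $\slt$ or $\slth$ on which $f=f_0$ is injective, let
$X_f$ be its Ore localization at the powers of $f$. Let $X'$ be the module
$X_f/X$ twisted by the automorphism $\tau$ which exchanges $e_n$ and $f_n$,
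sends $h_n$ to $-h_n$, and fixes $K$ and $d$. For $x\notin\Z$ we have
$M(x-1)'\simeq M(-x-1)$. Since $(z-z^{-1})\ch M(x-1)=z^x$, the series
$\Delta\ch L'$ is obtained from $\Delta\ch L$ by $z\mapsto z^{-1}$. This
reflection conjugates $W_b$ to $W_{u-b}$. It changes the value $j+1-b\ka$ of
$\nu+\rho$ on $h_0$ to $(p'-1-j)-(u-b)\ka$. By \eqref{KW}, $L'$ has the
character of the admissible module with labels $(p'-2-j,u-b)$. That module is
irreducible, so $L'$ is isomorphic to it.

On $C(L_f)$ the element $f$ acts as a sum of two commuting operators, one
invertible and one nilpotent. Hence it is invertible. On $C(L_f/L)$ it is
locally nilpotent. As $f$ is injective on $X^{n+1}(L)$, the connecting maps
vanish, and
$$0\to X^n(L)\to X^n(L_f)\to X^n(L_f/L)\to 0$$
is exact. It follows that the middle term is $X^n(L)_f$. The automorphism
$\tau$ is conjugation by an element of $SL_2$, so it preserves $\un$ and the
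isomorphism class of $V_\xi$. Thus $X^n(L')\simeq X^n(L)'$, and
$$\dim H^n(E(\xi,y),L)=\dim H^n(E(\xi,-y),L').$$
The right hand side is zero for $n>0$.
\end{proof}

\begin{prop}
\label{van}
Let $\xi_1\le m<\ka$ and $y\in Y_m$. Then $E(\xi,y)$ is acyclic. In particular,
$K_\xi(L^{p'/u}_{j,b},y;q)$ has nonnegative coefficients for all $j$ and $b$.
\end{prop}
\begin{proof}
We use induction on $|\xi|$. Since $Y_m\subset Y_{\xi_1}$, we may take
$m=\xi_1$. The empty partition is covered by Lemma \ref{base}. Let $m>0$ and
write $y=n-b(\ka-m)$ as in the definition of $Y_m$.

If $n\ge 1$, then $y-1$ and $\ka-m-y$ belong to $Y_m$. The outer terms of
\eqref{ses} are acyclic by induction, and so is the middle one. If $n=b=0$, we
apply Lemma \ref{refl}\,$a)$. If $n=0$ and $b\ne 0$, then $y\notin\Z$ and
$$-y=(p'-um)-(u-b)(\ka-m),\qquad p'-um\ge 1.$$
So $E(\xi,-y)$ is acyclic by the first case, and Lemma \ref{refl}\,$b)$
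applies. The last statement holds because the coefficients of \eqref{kostka}
are the Euler characteristics \eqref{euler} for the various shifts of $d$.
\end{proof}

\begin{theo}
\label{approx}
Let $v_\la$ be the highest weight vector of $L^{p/u}_{r,b}$, let $y=r+1-bp/u$,
and put
$$T_N=U(\slth)\bigl(v(-i-2kN)\T v_\la\bigr)\subset L_{i,k}\T L^{p/u}_{r,b}.$$
The submodules $T_N$ increase and exhaust the tensor product. The graded
multiplicity of $L^{p'/u}_{j,b}$ in $T_N$ is
\begin{equation}
\label{mult}
q^{N(kN+i)}K_{(k^{2N},i)}\bigl(L^{p'/u}_{j,b},y;q^{-1}\bigr).
\end{equation}
\end{theo}
\begin{proof}
Denote the tensor product by $T$ and put $E_N=D_N\T v_\la$. Then $E_N$
generates $T_N$, and $\bigcup_NE_N=L_{i,k}\T v_\la$ generates $T$. This proves
the first statement. By \eqref{dem}, $E_N$ is $E((k^{2N},i),y)$ with $d$
shifted by $N(kN+i)$. We have $\ka-k=p/u$ and $1\le r+1\le p-1$. So the numbers
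$y$, $y-1$ and $\ka-k-y-1$ belong to $Y_k$. In particular, $E_N$ is acyclic.

Apply Lemma \ref{exact} to $E_{N+1}$, and then to the first term of the
resulting sequence. We get $\bo$-submodules $E''\subset E'\subset E_{N+1}$. The
two successive quotients have the form $E(\zeta,y-1)$ and
$E(\zeta,\ka-k-y-1)^\sigma$, in each case with $\zeta_1\le k$, so they are
acyclic. The submodule $E''$ is generated by
$$f_1^{\,i+(2N+1)k}\,v(i+2k(N+1))\T v_\la.$$
By its weight and degree, this vector is a nonzero multiple of
$v(-i-2kN)\T v_\la$. Hence $E''=E_N$, and $E_{N+1}/E_N$ is acyclic.

Fix an admissible module $L=L(\nu)$ with labels $(j,b)$. By what we have just
proved, the restriction maps $\Hom_\bo(E_{N+1},L)\to\Hom_\bo(E_N,L)$ are
surjective, and \eqref{euler} gives
\begin{equation}
\label{homN}
\dim\Hom_\bo(E_N,L)=\sum_{w\in W_b}\ve(w)\dim(D_N)_{w(\nu+\rho)-\la-\rho}.
\end{equation}
On the other hand, the coefficient of $e^{\nu+\rho}$ in $\Delta\ch T$ is, by
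\eqref{dec} and \eqref{KW},
$$\dim\Hom_{\slth}(T,L)=\sum_{w\in W_b}\ve(w)
\dim(L_{i,k})_{\nu+\rho-w^{-1}(\la+\rho)}.$$
This sum has finitely many nonzero terms. The weight multiplicities of
$L_{i,k}$ are invariant under $w$, so the sum equals \eqref{homN} for large
$N$. Hence the inverse limit $\Hom_\bo(L_{i,k}\T v_\la,L)$ of the spaces
$\Hom_\bo(E_N,L)$ has the same dimension as $\Hom_{\slth}(T,L)$. The
restriction map from $\Hom_{\slth}(T,L)$ to this limit is injective, and so it
is bijective.

Consequently every $\bo$-map $E_N\to L$ extends to an $\slth$-map $T\to L$.
Since $E_N$ generates $T_N$, we get
$\Hom_{\slth}(T_N,L)\simeq\Hom_\bo(E_N,L)$. The module $T_N$ is completely
reducible by \eqref{dec}, so \eqref{homN} is the multiplicity of $L$ in $T_N$.
If $\nu(d)=n$, this number is the coefficient of $q^{N(kN+i)-n}$ in
$K_{(k^{2N},i)}(L^{p'/u}_{j,b},y;q)$. This is \eqref{mult}.
\end{proof}

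\begin{cor}
The polynomials \eqref{mult} increase coefficientwise with $N$, and their limit
is $c^j_{i,r,b}(q)$.
\end{cor}

\section{The bosonic formula and its factorization}
Put $S^m_i=[z^m]\chi_{i,k}$. Up to powers of $q$ these are the level $k$ string
functions. For $b=0$, equations \eqref{dec} and \eqref{KW} say that
\begin{equation}
\label{num}
\chi_{i,k}(z,q)\,\Theta_{r,p}(z,q^u)=
\sum_{j=0}^{p'-2}c^j_{i,r}(q)\,\Theta_{j,p'}(z,q^u).
\end{equation}
The coefficient of $z^{j+1}$ on the right is $c^j_{i,r}(q)$. This gives the
known bosonic formula
\begin{equation}
\label{bos}
c^j_{i,r}(q)=\sum_{n\in\Z}q^{u(pn^2+(r+1)n)}
\bigl(S_i^{j-r-2pn}-S_i^{j+r+2+2pn}\bigr).
\end{equation}

A change of the summation index in the definition of $\Theta_{r,p}$ gives
\begin{gather}
\label{flowT}
\Theta_{r,p}(q^{-1/2}z,q)=-q^{-(r+1)/2}z^p\,\Theta_{p-2-r,p}(z,q),\\
\label{flowC}
\chi_{i,k}(q^{-1/2}z,q)=q^{-i/2}z^k\chi_{k-i,k}(z,q).
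\end{gather}
Let $i_a=i$ for even $a$ and $i_a=k-i$ for odd $a$. Iterating \eqref{flowC} we
get
\begin{equation}
\label{flowS}
S_i^{m+ak}=q^{((m+ak)^2-m^2+i_a^2-i^2)/4k}\,S^m_{i_a}.
\end{equation}

\begin{lem}
\label{bzero}
Let $\phi=(b^2k^2+i_b^2-i^2)/4k$. Then
$c^j_{i,r,b}=q^{\phi+b(r-j)/2}\,c^j_{i_b,r}$.
\end{lem}
\begin{proof}
By \eqref{flowS} and the symmetry $z\mapsto z^{-1}$,
$$\chi_{i,k}(z,q)=q^\phi z^{-bk}\chi_{i_b,k}(q^{-b/2}z,q).$$
Multiply this by \eqref{KW} and use \eqref{num} with $z$ replaced by
$q^{-b/2}z$.
\end{proof}

The map $x_n\mapsto x_{un}$, $K\mapsto uK$, $d\mapsto d/u$ embeds $\slth$ in
itself. Its image is the winding subalgebra, whose relation to admissible
modules was found in \cite{KW2}. Over this subalgebra $L_{i,k}$ is a direct sum
of irreducible integrable modules of level $ku$. So we can define series
$W^l_i$ and $B^j_{l,r}$ by
\begin{align}
\label{defW}
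\chi_{i,k}(z,q)&=\sum_{l=0}^{ku}W^l_i(q)\,\chi_{l,ku}(z,q^u),\\
\label{defB}
\chi_{l,ku}(z,q)\,\chi_{r,p-2}(z,q)&=
\sum_{j=0}^{p'-2}B^j_{l,r}(q)\,\chi_{j,p'-2}(z,q).
\end{align}

\begin{lem}
\label{factor}
We have
\begin{equation}
\label{fact}
c^j_{i,r}(q)=\sum_{l=0}^{ku}W^l_i(q)\,B^j_{l,r}(q^u),\qquad
W^l_i=\sum_{n\in\Z}(-1)^nq^{un(n-1)/2}S_i^{l+2n}.
\end{equation}
In particular, $W^l_i=0$ unless $l\equiv i\pmod 2$.
\end{lem}
\begin{proof}
By \eqref{defB}, $\chi_{l,ku}\Theta_{r,p}=\sum_jB^j_{l,r}\Theta_{j,p'}$.
Multiply \eqref{defW} by $\Theta_{r,p}(z,q^u)$, use this identity in the base
$q^u$, and compare with \eqref{num}. This gives the first formula. For the
second, multiply \eqref{defW} by $\Delta(z,q^u)$ and take the coefficient of
$z^{l+1}$.
\end{proof}

\section{The fermionic formula}
It remains to write $B^j_{l,r}$ and $W^l_i$ without signs. For $N\ge 0$ put
$$P_N(z)=\sum_{m=0}^N\bin{N}{m}z^{2m-N},\qquad
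R_N(z)=\sum_{m=0}^Nq^m\bin{N}{m}z^{2m-N-1}.$$
Up to $z\mapsto z^{-1}$, these are the nonsymmetric $q$-Hermite polynomials;
see \cite{CO}. We have
\begin{equation}
\label{PR}
R_N(q^{-1/2}z)=q^{(N+1)/2}z^{-1}P_N(z),\qquad R_N=P_{N+1}-zP_N,
\end{equation}
the second identity being the $q$-Pascal rule. Replace $z$ by $z^{-1}$ in
\eqref{rec}. Comparing with \eqref{PR}, we first get $F_{(1^N)}=P_N$ by
induction, and then
\begin{equation}
\label{hook}
z^{-s}R_N=F_{(s+1,1^N)}-zF_{(s,1^N)},\qquad s\ge 0.
\end{equation}
The $P_N$ are the continuous $q$-Hermite polynomials. Their orthogonality
relation \cite[Section 14.26]{KLS} can be written as
\begin{equation}
\label{orth}
[z]\,\Delta P_NP_{N'}=\delta_{N,N'}\,(q)_N.
\end{equation}

\begin{lem}
\label{basis}
For $G,G'\in\Z[z,z^{-1}][[q]]$ put $(G,G')=[z^0]\,\Delta GG'$. Then
$$G=\sum_{N\ge 0}\frac{(G,R_N)\,P_N+(G,P_N)\,R_N}{(q)_N},$$
and the series converges $q$-adically.
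\end{lem}
\begin{proof}
Modulo $q$ we have $P_N\equiv z^N+z^{N-2}+\cdots+z^{-N}$ and
$R_N\equiv z^{-N-1}$. These elements form a basis of $\Z[z,z^{-1}]$. So
$G=\sum_N(\alpha_NP_N+\beta_NR_N)$ with coefficients in $\Z[[q]]$ that tend to
zero. To find the coefficients we compute the pairings.

Since $\Delta$ changes sign under $z\mapsto z^{-1}$, we have $(P_N,P_{N'})=0$.
The substitution $z\mapsto q^{-1/2}z$ preserves constant terms. By \eqref{PR}
and \eqref{flowT} it turns $\Delta R_NR_{N'}$ into a multiple of
$\Delta P_NP_{N'}$. Hence $(R_N,R_{N'})=0$. Finally, \eqref{PR} and
\eqref{orth} give
$$(P_N,R_{N'})=-[z^{-1}]\,\Delta P_NP_{N'}=\delta_{N,N'}(q)_N.$$
Pairing $G$ with $R_N$ and $P_N$ now yields $\alpha_N$ and $\beta_N$.
\end{proof}

\begin{lem}
\label{twoK}
For any level $k\ge 0$ and $0\le i,s\le k$,
$$K^{(k)}_i(s,N)=[z^s]\,\Theta_{i,k+2}R_N
=q^{(N+s-i)/2}\,[z^{k+1-s}]\,\Theta_{k-i,k+2}P_N.$$
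\end{lem}
\begin{proof}
Multiply \eqref{hook} by $\Theta_{i,k+2}$ and take the constant term. Each
$\Theta_{i,k+2}F_\xi$ changes sign under $z\mapsto z^{-1}$, so the right hand
side gives $[z]\,\Theta_{i,k+2}F_{(s,1^N)}$. This is the first equality. Next,
$[z^s]G(z)=q^{s/2}[z^s]G(q^{-1/2}z)$ for any $G$. By \eqref{flowT} and
\eqref{PR},
$$[z^s]\,\Theta_{i,k+2}R_N=-q^{(N+s-i)/2}\,[z^{s-k-1}]\,\Theta_{k-i,k+2}P_N.$$
Replacing $z$ by $z^{-1}$ gives the second equality.
\end{proof}

Taking $G=\chi_{i,k}$ in Lemma \ref{basis}, we recover the spinon formula
\begin{equation}
\label{spinon}
\chi_{i,k}=\sum_{N\ge 0}K^{(k)}_i(0,N)\,\frac{P_N}{(q)_N}
\end{equation}
of \cite{BLS,NY}. In \cite{BMSW,SW2} it appears as a conjugate Bailey pair. It
suffices for the integrable factor $B^j_{l,r}$. The following statement is
\cite[Theorem 4.1]{F}, with the terms grouped by the argument $N$ of the
factorial in the denominator. We include a short proof in our notation.

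\begin{prop}
\label{propB}
Let $k_1=ku$ and $k_2=p-2$. Then
\begin{equation}
\label{Bferm}
B^j_{l,r}(q)=\sum_{N\ge 0}\frac{q^{(\min(j,k_2)-r-N)/2}}{(q)_N}\,
K^{(k_1)}_l\bigl((j-k_2)_+,N\bigr)\,K^{(k_2)}_{k_2-r}\bigl((k_2-j)_+,N\bigr).
\end{equation}
\end{prop}
\begin{proof}
Let $j\le k_2$. In $B^j_{l,r}=[z^{j+1}]\,\chi_{l,k_1}\Theta_{r,k_2+2}$ expand
$\chi_{l,k_1}$ by \eqref{spinon}. By Lemma \ref{twoK},
$$[z^{j+1}]\,\Theta_{r,k_2+2}P_N=q^{(j-r-N)/2}K^{(k_2)}_{k_2-r}(k_2-j,N),$$
which gives \eqref{Bferm}. Now let $j\ge k_2$ and $j^*=k_1+k_2-j$. Applying
\eqref{flowC} to \eqref{defB} we get
$$B^j_{l,r}=q^{(j-l-r)/2}\,[z^{j^*+1}]\,\chi_{k_2-r,k_2}\Theta_{k_1-l,k_1+2}.$$
Expand $\chi_{k_2-r,k_2}$ by \eqref{spinon}. By Lemma \ref{twoK},
$$[z^{j^*+1}]\,\Theta_{k_1-l,k_1+2}P_N=q^{(k_2+l-j-N)/2}K^{(k_1)}_l(j-k_2,N),$$
and \eqref{Bferm} follows again.
\end{proof}

To compute $W^l_i$ when $k$ does not divide $l$, we need both halves of the
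basis in Lemma \ref{basis}.

\begin{prop}
\label{string}
Let $0\le s\le k$ and $s\equiv i\pmod 2$. For all $n\in\Z$,
$$S_i^{s+2n}=\sum_{M\ge 0}\left(\frac{K^{(k)}_i(s,2M)}{(q)_{M-n}(q)_{M+n}}+
\frac{q^{n+(s-i)/2}K^{(k)}_{k-i}(k+1-s,2M+1)}{(q)_{M-n}(q)_{M+1+n}}\right),$$
and the $q$-adic convergence is uniform in $n$.
\end{prop}
\begin{proof}
Apply Lemma \ref{basis} to $G=z^{-s}\chi_{i,k}$. By Lemma \ref{twoK} we have
$(G,R_N)=K^{(k)}_i(s,N)$ and
$$(G,P_N)=[z^s]\,\Theta_{i,k+2}P_N=q^{(s-i-N-1)/2}K^{(k)}_{k-i}(k+1-s,N).$$
For $s=0$ both sides of the last equality are zero. Now take the coefficient of
$z^{2n}$. Only $P_{2M}$ and $R_{2M+1}$ contribute, with
$$[z^{2n}]\frac{P_{2M}}{(q)_{2M}}=\frac1{(q)_{M-n}(q)_{M+n}},\qquad
[z^{2n}]\frac{R_{2M+1}}{(q)_{2M+1}}=\frac{q^{M+1+n}}{(q)_{M-n}(q)_{M+1+n}}.$$
This gives the stated formula.
\end{proof}

For $0\le a\le u$ put
$$Z^{u,a}_M=\sum_{n\in\Z}\frac{(-1)^nq^{un(n-1)/2+an}}{(q)_{M-n}(q)_{M+n}},
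\qquad
\widetilde Z^{u,a}_M=\sum_{n\in\Z}
\frac{(-1)^nq^{un(n-1)/2+an}}{(q)_{M-n}(q)_{M+1+n}}.$$
Part $a)$ of the next lemma is the known finite form of the Andrews--Gordon and
Bressoud identities; compare \cite{An,Pa}.

\begin{lem}
\label{AG}
$a)$ We have $Z^{u,a}_M=Z^{u,u-a}_M$ and $Z^{1,a}_M=\delta_{M,0}$. For
$u\ge 2$, $g=\lfloor u/2\rfloor$ and $0\le a\le g$,
\begin{equation}
\label{zferm}
Z^{u,a}_M=\sum_{M=m_1\ge m_2\ge\cdots\ge m_g\ge 0}
\frac{q^{m_2^2+\cdots+m_g^2+m_{a+1}+\cdots+m_g}}
{(q)_{m_1-m_2}\cdots(q)_{m_{g-1}-m_g}\,(q^\epsilon;q^\epsilon)_{m_g}},
\end{equation}
where $\epsilon=1$ for odd $u$ and $\epsilon=2$ for even $u$.\\
$b)$ We have $\widetilde Z^{u,a}_M=\sum_{c=a}^{u-1}q^{(c-a)(M+1)}Z^{u,c}_M$.
\end{lem}
\begin{proof}
$a)$ The symmetry comes from $n\mapsto-n$. The value of $Z^{1,1}_M$ is the case
$N'=0$ of \eqref{orth}. Gauss's identity
$\sum_m(-1)^m\bin{2M}{m}=(q)_{2M}/(q^2;q^2)_M$, with $q$ replaced by $q^{-1}$,
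gives $Z^{2,1}_M=1/(q^2;q^2)_M$. Next,
$$Z^{u,0}_M-q^MZ^{u,1}_M=
\sum_{n\in\Z}\frac{(-1)^nq^{un(n-1)/2}}{(q)_{M-n}(q)_{M+n-1}}=0,$$
since the terms with indices $n$ and $1-n$ cancel. Finally, the limiting
$q$-Chu--Vandermonde sum
$$\frac{q^{n^2}}{(q)_{M-n}(q)_{M+n}}=
\sum_{m=0}^M\frac{q^{m^2}}{(q)_{M-m}(q)_{m-n}(q)_{m+n}}$$
gives $Z^{u+2,a+1}_M=\sum_mq^{m^2}Z^{u,a}_m/(q)_{M-m}$. These relations imply
\eqref{zferm} by induction on $u$ in steps of two.

$b)$ We have $\widetilde Z^{u,u}_M=0$, since the terms with indices $n$ and
$-1-n$ cancel. The identity $(1-q^{M+1+n})/(q)_{M+1+n}=1/(q)_{M+n}$ gives
$\widetilde Z^{u,a}_M=Z^{u,a}_M+q^{M+1}\widetilde Z^{u,a+1}_M$ for $a<u$. Now
use descending induction on $a$.
\end{proof}

We can now state the main result. Recall that $i_a=i$ for even $a$, that
$i_a=k-i$ for odd $a$, and that $K^{(k)}_i(k+1,N)=0$.

\begin{theo}
\label{main}
Let $k\ge 1$, and let $p\ge 2$ and $u\ge 1$ be coprime. For all $0\le i\le k$,
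$0\le r\le p-2$ and $0\le j\le p+ku-2$,
\begin{equation}
\label{final}
c^j_{i,r}(q)=\sum_{\substack{0\le l\le ku\\ l\equiv i\ (\mathrm{mod}\ 2)}}
W^l_i(q)\,B^j_{l,r}(q^u).
\end{equation}
Here $B^j_{l,r}$ is the sum \eqref{Bferm}, and for $l=ak+s$ with $0\le s<k$,
\begin{multline}
\label{Wferm}
W^l_i(q)=q^{(l^2-s^2+i_a^2-i^2)/4k}\sum_{M\ge 0}
\Bigl(K^{(k)}_{i_a}(s,2M)\,Z^{u,a}_M\\
+q^{(s-i_a)/2}K^{(k)}_{k-i_a}(k+1-s,2M+1)
\sum_{c=a+1}^{u-1}q^{(c-a-1)(M+1)}Z^{u,c}_M\Bigr).
\end{multline}
The factors $K$ and $Z$ are the sums without signs given by \eqref{kferm} and
Lemma \ref{AG}\,$a)$.
\end{theo}
\begin{proof}
In view of Lemma \ref{factor} and Proposition \ref{propB}, only \eqref{Wferm}
needs a proof. By \eqref{flowS},
$$S_i^{l+2n}=q^{\gamma+an}S_{i_a}^{s+2n},\qquad
\gamma=(l^2-s^2+i_a^2-i^2)/4k.$$
So the second formula in \eqref{fact} becomes
$$W^l_i=q^\gamma\sum_{n\in\Z}(-1)^nq^{un(n-1)/2+an}S_{i_a}^{s+2n}.$$
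Since $s\equiv i_a\pmod 2$, we can substitute Proposition \ref{string}. The
exponent $un(n-1)/2+an$ is nonnegative for $0\le a\le u$, so the sums over $n$
and $M$ can be interchanged. The first terms in Proposition \ref{string} then
give $K^{(k)}_{i_a}(s,2M)Z^{u,a}_M$. The second terms vanish if $s=0$. If
$s>0$, then $a<u$, and they give
$$q^{(s-i_a)/2}K^{(k)}_{k-i_a}(k+1-s,2M+1)\,\widetilde Z^{u,a+1}_M.$$
Lemma \ref{AG}\,$b)$ finishes the proof.
\end{proof}

\begin{cor}
Every branching function of a tensor product of one admissible module and any
number of irreducible integrable modules is an explicit finite sum of fermionic
sums without signs.
\end{cor}
\begin{proof}
For one integrable factor, combine Theorem \ref{main} with Lemma \ref{bzero}.
All summands in \eqref{dec} are again admissible, so further factors can be
added one at a time.
\end{proof}

\begin{rem}
For $u=1$ formula \eqref{Wferm} gives $W^l_i=\delta_{l,i}$, and \eqref{final}
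is the formula of \cite{F}. For $p=2$ we have $B^j_{l,0}=\delta_{j,l}$, so
$c^j_{i,0}=W^j_i$ and only the base $q$ occurs. If moreover $k=1$, one gets the
Andrews--Gordon sums. For $k>1$ the second line of \eqref{Wferm} is needed. For
example, let $k=u=3$, $p=2$, $i=r=0$ and $j=2$. The first line contributes
$q^3+q^4+\cdots$ and the second contributes $q+q^2+q^3+2q^4+\cdots$. Their sum
$q+q^2+2q^3+3q^4+\cdots$ agrees with \eqref{bos}.
\end{rem}

\end{document}
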